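# Interval-Rigid Roles with Hierarchies and Counting: Tight Bounds for Metric Temporal DL-Lite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thost (2018) classified satisfiability in metric temporal DL-Lite with interval-rigid names and left role inclusions open. We extend the classification to role inclusions, role disjointness and binary number restrictions, with rigid and interval-rigid roles both allowed. The 2ExpSpace upper bound holds for the whole extended language. If, for each role, either its duration or its number restrictions are unary, the other bounds for interval-rigid names also survive, except that one PSpace case becomes ExpTime-complete. If both are binary, counting simulates metric operators, and even LTL over core DL-Lite axioms is 2ExpSpace-complete. Dropping either of our two restrictions on role inclusions gives undecidability.

## 1. The logics

A *role* is a role name $P$ or its inverse $P^-$. *Basic concepts* are $\top$, $\bot$, concept names, and ${\ge}q\,R$ with $q\ge1$. We write $\exists R$ for ${\ge}1\,R$.

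*Concepts* are built from basic concepts using the Booleans, $\bigcirc$ (next), $\ominus$ (previous), $\mathcal U^I$ and $\mathcal S^I$, where $I$ is an interval of $\mathbb N$. *Formulas* are built with the same operators from *axioms*: concept inclusions (CIs) $C\sqsubseteq D$ and assertions $C(a)$, $R(a,b)$. The *qualitative* temporal operators are $\bigcirc$, $\ominus$ and those with $I=[0,\infty)$.

Time is $\mathbb Z$ and the domain is constant. Individual names denote fixed, distinct elements. $C\,\mathcal U^I D$ holds at $t$ if $D$ holds at some $u\in t+I$ and $C$ holds on $[t,u)$; $\mathcal S^I$ is symmetric. We write $\Box$ for "at all times", $\Box_F$ for "from now on", and $\bigcirc^kD$ for $\top\,\mathcal U^{[k,k]}D$.

A subset of $\mathbb Z$ is *$k$-rigid* if it is a union of intervals of $k$ points. It is *$\infty$-rigid*, or *rigid*, if it is $\emptyset$ or $\mathbb Z$. An input consists of:

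- a formula $\Phi$, to be satisfied at time $0$;
- an *RBox* of inclusions $R\sqsubseteq S$ and disjointness axioms $R\sqcap S\sqsubseteq\bot$, to be satisfied at all times;
- a duration $\kappa(X)\in\{1,2,\dots,\infty\}$ for each concept or role name $X$. Each element (or pair) must belong to $X$ on a $\kappa(X)$-rigid set of times.

We put $\kappa(P^-)=\kappa(P)$. Unless stated otherwise, numbers are binary and fresh names have duration $1$.

Let $\preceq$ be the least preorder on roles that contains the RBox inclusions and such that $R\preceq S$ implies $R^-\preceq S^-$. Let $m_R$ be the largest $q$ for which ${\ge}q\,R$ or ${\ge}q\,R^-$ occurs, or $1$ if there is none. Call $R$ *counted* if $m_R\ge2$. As is customary in DL-Lite (cf. [2]), we require:

> **(HN)** If $S$ is counted and $R\preceq S$, then $R=S$.

An input is *global* if $\Phi=\Box\mathcal T\wedge\Psi$, where $\mathcal T$ is a conjunction of CIs and $\Psi$ contains no CIs. A CI is *core* if it is $B\sqsubseteq B'$ or $B\sqcap B'\sqsubseteq\bot$ with $B,B'$ basic. Finally, put
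$$\mu=\max\big(\{1\}\cup\{\min(m_R,\kappa(R)) : \kappa(R)<\infty\}\big).$$

## 2. Previous results and new results

Thost [14] treats inputs with no RBox and no counted roles; her bounds form the first column of the table below. The other closest results are these.

- Baader et al. [6] prove a 2ExpSpace bound for metric temporal $\mathcal{ALC}$ with interval-rigid names. That logic has no inverse roles, role inclusions or counting, and rigid roles make it undecidable.
- Artale et al. [3, 4] allow counting and rigid roles, but no interval-rigid names. For the language L3 below they obtain ExpSpace-completeness, and PSpace-completeness for knowledge bases with global CIs.
- Kontchakov et al. [11] and Artale et al. [5] obtain ExpSpace bounds for temporal Horn or Krom role inclusions without counting, and undecidability for Boolean ones. Already 2-rigidity, $R\sqsubseteq\bigcirc R\sqcup\ominus R$, is neither Horn nor Krom.

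To my knowledge, no complexity bounds beyond inherited hardness were known for interval-rigid roles combined with hierarchies or counting.

**Theorem 1.** *Satisfiability is complete for the following classes. Each entry reads "all inputs / global inputs".*

| Temporal operators | No RBox, no counting [14] | **New:** (HN), $\mu$ in unary | **New:** (HN), all numbers binary |
|---|---|---|---|
| L1: metric in concepts and on axioms | 2ExpSpace / ExpSpace | 2ExpSpace / ExpSpace | 2ExpSpace / ExpSpace |
| L2: qualitative in concepts, metric on axioms | ExpSpace / ExpSpace | ExpSpace / ExpSpace | **2ExpSpace** / ExpSpace |
| L3: qualitative in both | ExpSpace / PSpace | ExpSpace / **ExpTime** | **2ExpSpace** / **ExpSpace** |
| L4: none in concepts, qualitative on axioms | ExpSpace / PSpace | ExpSpace / PSpace | **2ExpSpace** / **ExpSpace** |

In [14], the L2 bounds are stated for fragments of L2. The upper bounds in the last two columns are new, as are the lower bounds in bold. The middle column allows binary numbers on roles of duration $1$ or $\infty$, and binary durations on functional roles.

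The new lower bounds hold in small fragments:

- 2ExpSpace-hardness holds for L4 with core CIs and without RBox, inverses or rigid names.
- ExpSpace-hardness holds for L4 with one individual, no RBox and no CIs.
- ExpTime-hardness holds with Horn CIs, role inclusions, durations at most 2 and no counting. It also holds with Boolean CIs, functional roles and no RBox.

**Theorem 2.** *Satisfiability is undecidable for L4 with core CIs and durations at most 2 if either (a) condition (HN) is dropped, or (b) role inclusions may occur as axioms in $\Phi$, even without counting.*

The upper bounds use quasimodels [15] and unravelling as in [3, 4]. The new ingredient is to cut role edges into short pieces, called ports, and to store only the longest-lived ones. The main new ingredient of the lower bounds is Lemma 8. Section 7 corrects a step in [14]; none of our proofs relies on that step.

## 3. Replacing roles by ports

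Let $n$ be the input size and $K\ge1$ the largest finite duration. Let $\mathrm{Ind}$ be the set of individual names in $\Phi$, without loss of generality nonempty. We consider only names occurring in the input. Call a role *tracked* if it is counted and not rigid.

**Links.** A *link* $\rho$ assigns a $\kappa(R)$-rigid set $\rho(R)\subseteq\mathbb Z$ to each role $R$, such that:

- $\rho(R)\subseteq\rho(S)$ whenever $R\preceq S$;
- $\rho(R)\cap\rho(S)=\rho(R^-)\cap\rho(S^-)=\emptyset$ for each axiom $R\sqcap S\sqsubseteq\bot$.

Its inverse is $\rho^-(R)=\rho(R^-)$, and $t+\rho$ is its shift by $t$. Interpreting the roles in accordance with the RBox and $\kappa$ amounts to choosing links $\rho_{de}$ for all elements $d,e$, with $\rho_{ed}=\rho_{de}^-$.

**Ports.** An *$R$-port* is a link $\pi$, tagged with $R$, such that:

- $\pi(S)=\emptyset$ unless $R\preceq S$;
- if $R\preceq S$, then $\pi(S)$ is $\mathbb Z$ or an interval with $0\in\pi(S)\subseteq[-2K,2K]$;
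- if $R$ is tracked, then $\pi(R)=[0,\ell)$ for some *length* $\ell\in[\kappa(R),2\kappa(R))$.

A port is described by $\mathrm{poly}(n)$ bits. The inverse of an $R$-port is an $R^-$-port.

**Profiles.** A *profile* specifies, for every time $t$, a set of concept names and, for every role $R$:

- a number $h_R(t)\in[0,m_R]$;
- a number $x_R(t)\in[0,|\mathrm{Ind}|]$;
- a multiset $L_R(t)$ of $R$-ports, said to be *listed* at $t$.

The numbers $x_R$ will count edges between named individuals, and $h_R$ all other edges. We require:

- **(P1)** Each concept name $A$ holds on a $\kappa(A)$-rigid set.
- **(P2)** If $\pi$ is listed at $t$ and $S$ is not counted, then $h_S=1$ throughout $t+\pi(S)$.
- **(P3)** If $R$ is not tracked, $L_R(t)$ consists of $h_R(t)$ copies of one port. If $R$ is rigid, $h_R$ is constant.
- **(P4)** If $R$ is tracked, then $|L_R(t)|\le m_R+1$, members of $L_R(t)$ of equal length are equal, and, counting with multiplicity,
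$$h_R(u)=\min\big(m_R,\ \#\{(t,\pi):\pi\in L_R(t),\ u\in t+\pi(R)\}\big).$$

A profile is *anonymous* if all $x_R$ are zero. Concepts are evaluated along a profile by letting ${\ge}q\,R$ hold at $t$ iff $h_R(t)+x_R(t)\ge q$.

For a profile $p$, let $M(p)$ be the multiset of links $t+\pi$ with $\pi\in L_R(t)$, where for rigid $R$ only $t=0$ is used. Then
$$h_S(u)=\min\big(m_S,\ \#\{\sigma\in M(p):u\in\sigma(S)\}\big).\tag{1}$$
For uncounted $S$, this follows from (P2) and (P3). For counted $S$, only $S$-ports contribute, by (HN), so it follows from (P3) or (P4).

**Quasimodels.** A *quasimodel* consists of a set $\mathcal P$ of anonymous profiles, profiles $p_a$, and links $\rho_{ab}$ for $a,b\in\mathrm{Ind}$, such that:

- **(Q1)** $\rho_{ba}=\rho_{ab}^-$, and $x_R(t)=\#\{b:t\in\rho_{ab}(R)\}$ in $p_a$.
- **(Q2)** If any of these profiles lists $\pi$ at $t$, then some profile in $\mathcal P$ lists $\pi^-$ at $t$.
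- **(Q3)** $\Phi$ holds at $0$. Here a CI is true at $t$ iff it is true at $t$ in all these profiles, and assertions are read from the $p_a$ and $\rho_{ab}$.

**Lemma 3.** *An input is satisfiable iff it has a quasimodel.*

*Proof.* ($\Leftarrow$) Start with the individuals $a$, carrying the profiles $p_a$ and joined by the links $\rho_{ab}$. Add one element for each profile in $\mathcal P$.

Repeat the following in $\omega$ rounds. For each element $d$ with profile $p$, and each unserved occurrence of a link $\sigma$ in $M(p)$, create a fresh element $e$. By (Q2), we can give it a profile $p'\in\mathcal P$ with $\sigma^-\in M(p')$. Set $\rho_{de}=\sigma$ and $\rho_{ed}=\sigma^-$. Mark this occurrence at $d$, and one occurrence of $\sigma^-$ at $e$, as served.

All remaining links are empty, and concept names are read from the profiles. The resulting interpretation respects the RBox and $\kappa$. Apart from the $\rho_{ab}$, the nonempty links at an element with profile $p$ are exactly $M(p)$, and they lead to distinct elements. By (1) and (Q1), basic concepts have the values given by the profile. Hence so do all concepts, and (Q3) yields $\Phi$.

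($\Rightarrow$) Take a model with domain $\Delta$. For every finite $k$ and every $k$-rigid set, fix a partition of the set into intervals with lengths in $[k,2k)$. Call these intervals *pieces*.

Let $\rho$ be a link and $t\in\rho(R)$. If $R$ is tracked, assume also that $t$ is the first point of a piece $J$ of $\rho(R)$, for $k=\kappa(R)$. Define $\pi=\mathrm{cut}(\rho,R,t)$ by letting $t+\pi(S)$ be the first of the following that applies:

1. $\emptyset$, if $R\not\preceq S$;
2. $J$, if $S=R$ is tracked;
3. $\mathbb Z$, if $\rho(S)=\mathbb Z$;
4. the maximal interval around $t$ in $\rho(S)\cap[t-2K,t+2K]$.

In case 4, $\kappa(S)$ is finite, and the interval contains an interval of $\kappa(S)$ points through $t$. The sets are nested along $\preceq$, because those of $\rho$ are, $|J|<2K$, and (HN) holds. Also $t+\pi(S)\subseteq\rho(S)$, so disjointness is preserved. Thus $\pi$ is an $R$-port. The definition is symmetric:
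$$\mathrm{cut}(\rho^-,R^-,t)=\mathrm{cut}(\rho,R,t)^-.\tag{2}$$

For $d\in\Delta$ and $N\subseteq\Delta$, build *$(d,N)$-profiles* as follows. Copy the concept names of $d$, and put
$$h_R(t)=\min(m_R,\#\{e\in N:t\in\rho_{de}(R)\}).$$
Let $\Lambda_R(t)$ be the multiset of those ports $\mathrm{cut}(\rho_{de},R,t)$, $e\in N$, that are defined.

- If $R$ is not tracked, list $h_R(t)$ copies of any member of $\Lambda_R(t)$.
- If $R$ is tracked, retain $m_R$ longest members (all, if there are fewer) and optionally one more. Then replace retained members of equal length by copies of one of them.

Conditions (P1)–(P3) are immediate. For (P4), the pieces covering $u$ correspond bijectively to the $R$-successors of $d$ in $N$ at $u$. If a discarded piece covers $u$, then so do $m_R$ retained pieces with the same first point. So the capped count is unchanged. Note that any one prescribed member of any one $\Lambda_R(t)$ can be listed.

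Let $\mathcal P$ consist of all $(d,\Delta)$-profiles, $d\in\Delta$, with $x_R=0$. Let $p_a$ be an $(a,\Delta\setminus\mathrm{Ind})$-profile, with $x_R$ determined by the model's links $\rho_{ab}$. Every profile evaluates concepts as its element does, so (Q1) and (Q3) hold. If $\mathrm{cut}(\rho_{de},R,t)$ is listed at $t$, then by (2) some $(e,\Delta)$-profile lists its inverse at $t$. This is (Q2). ∎

## 4. Upper bounds

An *automaton of width $w$* is a directed graph on bit strings of length $w$, with at most $w$ *future sets* and at most $w$ *past sets* of states. All these data must be decidable in space $\mathrm{poly}(w)$. A *run* is a $\mathbb Z$-indexed path that visits each future set arbitrarily late and each past set arbitrarily early. We use three standard facts.

- Whether a given state lies on a run is decidable in space $\mathrm{poly}(w)$. Guess a cycle through all past sets, a path from it through the state, and a final cycle through all future sets; then apply Savitch's theorem.
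- LTL formulas with $s$ distinct subformulas have a tableau of width $O(s)$, whose runs are exactly the correct labellings of $\mathbb Z$ by truth values (cf. [13]).
- A metric operator with finite endpoints at most $c$ unfolds into $O(c+1)$ distinct qualitative subformulas.

Let $c$ and $f$ be the largest finite interval endpoints inside and outside concepts, respectively.

**Lemma 4.** *There is an automaton of width $\mathrm{poly}(n,\mu,c)$ whose runs describe exactly the profiles. The state at $t$ gives the profile's data at $t$ and the truth values of the concepts in $\Phi$.*

*Proof.* Store multisets with binary multiplicities. Each $L_R(t)$ has at most $\mu+1$ distinct members. Concepts are evaluated by the tableau.

For a bit that varies over time, its *age capped at $k$* is $0$ if the bit is false, and otherwise $\min(k,1+\text{previous age})$. This recurrence has a unique solution over $\mathbb Z$, so transitions can enforce it.

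For (P1), allow a $k$-rigid name to switch off only at age $k$, and keep rigid names constant. For (P2), store the age of "$h_S=1$" capped at $2K+1$, its time-reversed analogue, and the tableau value of $\Box(h_S=1)$. Then (P2) is a condition on single states. Condition (P3) is local.

For (P4), let $E(u)$ be the multiset of the $m_R$ largest positive numbers $t+\ell-u$ (all, if there are fewer), taken over the $R$-ports of length $\ell$ listed at times $t\le u$. The equation in (P4) says $h_R(u)=|E(u)|$. Moreover,
$$E(u+1)=\mathrm{top}\big(\mathrm{dec}\,E(u)\uplus\text{lengths in }L_R(u+1)\big),$$
where dec subtracts 1 and deletes zeros, and top keeps the $m_R$ largest entries. This holds because top commutes with dec and $\mathrm{top}(\mathrm{top}A\uplus B)=\mathrm{top}(A\uplus B)$.

Unrolling $2\kappa(R)$ steps with these identities shows that the recurrence has a unique solution with entries below $2\kappa(R)$. So we store $E(u)$ and enforce the recurrence. The multiset has at most $\min(m_R,2\kappa(R))\le2\mu$ distinct entries. ∎

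The next lemma is the breakpoint construction of Miyano and Hayashi [12], applied in both directions.

**Lemma 5.** *For an automaton of width $w$, there is one of width $2^{O(w)}$ whose runs project onto exactly the sequences $Z_t=\{r(t):r\in\mathcal R\}$, where $\mathcal R$ ranges over sets of runs.*

*Proof.* Require every state in $Z_t$ to have a successor in $Z_{t+1}$ and a predecessor in $Z_{t-1}$. For each future set $F$, also store a set $Y_t\subseteq Z_t$, and require:

- if $Y_t=\emptyset$, then $Y_{t+1}=Z_{t+1}$;
- each state in $Y_t\setminus F$ has a successor in $Y_{t+1}$;
- $Y_t=\emptyset$ at arbitrarily late times.

Treat past sets symmetrically.

Suppose these conditions hold. From any state of $Z_t$, follow successors until $Y$ is next reset to $Z$. Then stay inside $Y$ until $F$ is reached, which happens because $Y$ becomes empty again. Repeat this for all future sets in rotation, and do the same backwards. Thus every state of every $Z_t$ lies on a run inside $(Z_t)_t$.

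Conversely, given $\mathcal R$, put $Y_t=Z_t$ for $t\le0$. Choose a run in $\mathcal R$ through each of the finitely many states of $Z_0$, and follow it up to its next visit to $F$. Let $Y_t$ collect the states of these finite paths at time $t$. When $Y_t$ becomes empty, restart from $Z_{t+1}$. ∎

**Proposition 6.** *Under (HN), satisfiability is decidable:*

- *(a) in space $2^{\mathrm{poly}(n,\mu,c)}$;*
- *(b) for global inputs, in space $2^{\mathrm{poly}(n)}$ and time $2^{\mathrm{poly}(n,\mu,c,f)}$;*
- *(c) for global L4 inputs, in space $\mathrm{poly}(n,\mu)$.*

*Proof.* The *named automaton* is the product of one profile automaton for each individual, bits with age counters describing the links $\rho_{ab}$, and the tableau for $\Phi$ with axioms treated as letters. Its states enforce (Q1) and the correct truth values of assertions. Its width is $\mathrm{poly}(n,\mu,c,f)$.

(a) Apply Lemma 5 to the automaton for anonymous profiles, and take the product with the named automaton. Condition (Q2) at time $t$ and the truth of CIs at $t$ depend only on the product state. Keep the states that satisfy (Q2) and give CIs their correct values. By Lemma 3, the input is satisfiable iff some state making $\Phi$ true lies on a run. Since $f\le2^n$, the width is $2^{\mathrm{poly}(n,\mu,c)}$.

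(b) Let $\Phi=\Box\mathcal T\wedge\Psi$. For a set $\Pi$ of ports, a *$\Pi$-profile* is a profile that always satisfies $\mathcal T$ and lists only ports from $\Pi$. Call $\Pi$ *closed* if, for every $\pi\in\Pi$, some anonymous $\Pi$-profile lists $\pi^-$ at some time.

A quasimodel exists iff, for some closed $\Pi$, there are $\Pi$-profiles $p_a$ and links $\rho_{ab}$ satisfying (Q1) and $\Psi$. In one direction, let $\Pi$ contain all ports listed in the quasimodel. In the other, let $\mathcal P$ contain all anonymous $\Pi$-profiles. This set is invariant under time shifts, so closedness gives (Q2).

Unions of closed sets are closed, so it suffices to test the greatest closed set $\Pi^*$. Compute it by starting from all ports and repeatedly deleting those that violate closedness. This needs a table of size $2^{\mathrm{poly}(n)}$ and $2^{\mathrm{poly}(n)}$ tests, each in additional space $\mathrm{poly}(n,\mu,c)$. One test of the named automaton for $\Psi$ finishes the algorithm. The time bound follows, and so does the space bound, since $\mu,c,f\le2^n$.

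(c) Let $\Gamma$ be the set of roles $R$ such that $\Pi^*$ contains an $R$-port. Let $\Pi_\Gamma$ be the set of all $R$-ports with $R\in\Gamma$. We show that $\Pi_\Gamma$ is closed, so that $\Pi^*=\Pi_\Gamma$.

Let $\pi$ be an $R$-port with $R\in\Gamma$. Some anonymous $\Pi^*$-profile $p$ lists an $R^-$-port, say at time $0$. In particular $h_{R^-}(0)>0$. Define $p'$ to have, at all times, the concept names and the numbers that $p$ has at time $0$. Since $\mathcal T$ contains no temporal operators, $p'$ satisfies it.

It remains to choose the lists of $p'$. Suppose $h_S(0)>0$. By (P3) or (P4), $p$ lists an $S$-port $\sigma_S$ at some $t$ with $0\in t+\sigma_S(S)$. Hence $S\in\Gamma$, and by (P2), $h_{S'}(0)=1$ for all uncounted $S'\succeq S$. So $p'$ may list any $S$-port without violating (P2).

Replace $\sigma_{R^-}$ by $\pi^-$. If $S$ is not tracked, list $h_S(0)$ copies of $\sigma_S$ at every time. If $S$ is tracked, list them at every multiple of the length of $\sigma_S$. Then $p'$ is an anonymous $\Pi_\Gamma$-profile that lists $\pi^-$, as required.

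The algorithm can therefore try each set $\Gamma$ of roles, check closedness of $\Pi_\Gamma$ port by port, and test the named automaton. No table is needed. ∎

This proves all upper bounds in the last two columns of Theorem 1, since $c=0$ in L2–L4 and $f=0$ in L3 and L4.

## 5. Lower bounds

A *step CI* is a CI whose only temporal operators are $\bigcirc$ and $\ominus$. An *$\ell$-bit clock* consists of names $A_1,\dots,A_\ell$ with the global step CIs
$$\bigcirc A_i\equiv A_i\oplus(A_1\sqcap\dots\sqcap A_{i-1}),$$
where $\oplus$ is exclusive or. At each element it counts modulo $2^\ell$, with arbitrary phase. From now on, $n\ge3$ is a parameter of the problem being reduced.

### 5.1 Reducing to core CIs

The following lemma uses the idea from [6, 14] of combining 2-rigid names with a cyclic phase.

**Lemma 7.** *Let $\mathcal T$ consist of step CIs, and let $\Psi$ be an L4 formula with core CIs. Then $\Box\mathcal T\wedge\Psi$ translates in polynomial time into an equisatisfiable L4 formula with core CIs. Only concept names of duration at most 2 are added.*

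*Proof.* Take assertions $p_0,p_1,p_2$ over fresh concept names. Use LTL to make $p_i$ true exactly at the times congruent to $i$ modulo 3. For basic $A,B,C$, the global rule
$$A\sqsubseteq\bigcirc B\sqcup\ominus C\tag{3}$$
is expressed, using fresh 2-rigid names $G_i$, by
$$\Box\bigwedge_{i<3}\Big(p_i\to(A\sqsubseteq G_i)\wedge\bigcirc(G_i\sqsubseteq B)\wedge\ominus(G_i\sqsubseteq C)\Big).$$
This implies (3), because an element in $G_i$ at $t$ is in $G_i$ at $t+1$ or at $t-1$. Conversely, assume (3), and let $d$ be in $A$ at $t\equiv i$. Put $d$ in $G_i$ on $\{t,t+1\}$ if it is in $B$ at $t+1$, and on $\{t-1,t\}$ otherwise. For fixed $i$, the windows $[t-1,t+1]$ are disjoint, so the formula holds.

Write $\mathcal T$ as $\top\sqsubseteq D$ with $D$ in negation normal form. Take a fresh name $A_E$ for each subconcept $E$, and require $\top\sqsubseteq A_D$ globally. We enforce $A_E\sqsubseteq E$ inductively. Literals and conjunctions need only core CIs. The operators $\bigcirc$ and $\ominus$ need (3) with one disjunct $\bot$. For disjunctions use
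$$A_{E\sqcup E'}\sqsubseteq\bigcirc A'\sqcup\ominus A'',\qquad A'\sqsubseteq\ominus A_E,\qquad A''\sqsubseteq\bigcirc A_{E'}.$$
Every model of $\Box\mathcal T$ satisfies these rules on setting $A_E=E$, $A'=\ominus E$ and $A''=\bigcirc E'$. ∎

### 5.2 Counting simulates metric operators

A *delay CI* has the form $C\sqsubseteq\bigcirc^kD$, where $k=2^n$ and $C,D$ contain no temporal operators.

**Lemma 8.** *For each delay CI one can construct, in polynomial time, a set $\mathcal T'$ of step CIs with the following properties.*

- *An element that always satisfies $\mathcal T'$ always satisfies the delay CI.*
- *An interpretation with infinite domain that always satisfies the delay CI expands to a model of $\Box\mathcal T'$.*

*The new roles have duration $k-1$ and occur only in concepts ${\ge}q\,R$, where $q=k/4$.*

*Proof.* We begin with a claim.

*Claim.* Let $(s_j)_{j\in\mathbb Z}$ satisfy $s_{j+1}\ge s_j+2$, and let $R$ be $(k-1)$-rigid. An element can have at least $q$ $R$-successors at every $s_j$, and fewer than $q$ at every $s_j-1$, iff $s_{j+q}-s_j\ge k$ for all $j$.

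For necessity, choose for each $i$ a successor $e_i$ that is present at $s_i$ and absent at $s_i-1$. It remains present throughout $[s_i,s_i+k-2]$. Suppose $s_{j+q}-s_j\le k-1$. Then each $e_i$ with $j\le i<j+q$ is present throughout $[s_i,s_{j+q}-1]$. These elements are distinct: for $i<i'$ in this range, $e_i$ is present at $s_{i'}-1$ and $e_{i'}$ is not. So there are $q$ successors at $s_{j+q}-1$, a contradiction.

For sufficiency, take distinct elements $e_j$ and make $e_j$ a successor exactly on $[s_j,s_{j+q}-2]$. This interval has at least $k-1$ points. At $s_i$ the successors are the $q$ elements $e_j$ with $i-q<j\le i$. At $s_i-1$ they are the $q-1$ elements with $i-q<j<i$. This proves the claim.

Let $\mathcal T'$ contain a fresh $(n+2)$-bit clock. For $i,r\in\mathbb Z/4$, let the concept $Z_{i,r}$ say that its top two bits encode $i$ and its bottom two bits encode $r$. Put
$$M_{i,r}=(Z_{i,r}\sqcap\neg C)\sqcup\ominus(Z_{i,r}\sqcap C)\sqcup(Z_{i+1,r}\sqcap\neg D)\sqcup\ominus(Z_{i+1,r}\sqcap D).$$
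Using sixteen fresh $(k-1)$-rigid roles, add
$$M_{i,r}\sqsubseteq({\ge}q\,R_{i,r})\sqcap\ominus\neg({\ge}q\,R_{i,r}).\tag{4}$$

Fix an element and a pair $i,r$. Let $(z_j)_{j\in\mathbb Z}$ enumerate, in increasing order, the times at which the element is in $Z_{i,r}\sqcup Z_{i+1,r}$. Then $M_{i,r}$ holds exactly at the times $s_j=z_j+b_j$. Here $b_j\in\{0,1\}$ is the truth value at $z_j$ of $C$ if $Z_{i,r}$ holds there, and of $D$ otherwise. Consecutive $s_j$ differ by at least 3.

If $Z_{i+1,r}$ holds at $z_j$, then $z_{j+q}=z_j+3k$, so $s_{j+q}-s_j\ge k$ automatically. If $Z_{i,r}$ holds at $z_j$, then $z_{j+q}=z_j+k$. In that case $s_{j+q}-s_j\ge k$ iff $b_j\le b_{j+q}$, that is, iff the delay CI holds at $z_j$.

By the claim, (4) can be satisfied at this element iff the delay CI holds at all its $Z_{i,r}$-times. The sixteen concepts $Z_{i,r}$ cover all times, and outgoing edges can be chosen independently for each element and role. Both properties follow. ∎

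### 5.3 The space lower bounds

We use the standard corridor tiling problem. Given a finite set $\Theta$, relations $H,V\subseteq\Theta^2$, a tile $\tau_0$ and $n$ in unary, it asks for $g:\mathbb N\to\Theta$ such that

- $g(0)=\tau_0$;
- $(g(j),g(j+W))\in V$ for all $j$;
- $(g(j),g(j+1))\in H$ unless $W$ divides $j+1$.

Rows can encode the configurations of a deterministic machine that uses space $W$ and never rejects. So the problem is ExpSpace-hard for $W=2^n$ and 2ExpSpace-hard for $W=2^{2^n}$. The next lemma uses known counter techniques [1, 9, 10]; we prove it in the exact form needed.

**Lemma 9.** *Consider role-free formulas $\Box\mathcal T\wedge\Psi$, where $\mathcal T$ consists of step and delay CIs, and $\Psi$ is an L4 formula with core CIs. Satisfiability is:*

- *(a) ExpSpace-hard without delay CIs;*
- *(b) 2ExpSpace-hard in general;*
- *(c) ExpSpace-hard when all axioms in $\Psi$ are assertions about one individual.*

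*Proof.* For (a) and (b), we first obtain concept names $B,O$ with this property:

> $B$ holds, at every element, exactly at the multiples of $k$. Each element $d$ has a residue $j_d$ such that $O$ holds at $d$ exactly at the times $jk$ with $j\equiv j_d\pmod W$. The residues can be chosen freely.

For (a), take $k=1$, $W=2^n$ and $B\equiv\top$, and let $O$ say that an $n$-bit clock is zero.

For (b), take $k=2^n$ and $W=2^k$. Let $B$ say that an $n$-bit clock is zero, and put $\top\sqsubseteq B$ into $\Psi$ to synchronise the clocks at time 0. Add to $\mathcal T$
$$Y\equiv B\sqcup\ominus(X\sqcap Y),\qquad O\equiv B\sqcap\ominus(X\sqcap Y),$$
$$X\oplus Y\sqsubseteq\bigcirc^kX,\qquad\neg(X\oplus Y)\sqsubseteq\bigcirc^k\neg X.$$
The values of $X$ on $[jk,(j+1)k)$ form a $k$-bit number, least significant bit first, with carry $Y$. This number increases by one modulo $W$ from block to block, and $O$ marks the starts of the blocks where it is zero.

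In both cases, add pairwise disjoint names $T_\tau\sqsubseteq B$ for $\tau\in\Theta$, and the global CIs
$$O\sqcap T_\tau\sqsubseteq\bigcirc D_\tau,\qquad D_\tau\sqcap\neg O\sqsubseteq\bigcirc D_\tau,\qquad D_\tau\sqcap O\sqsubseteq\bigsqcup_{(\tau,\sigma)\in V}T_\sigma.\tag{5}$$
Add to $\Psi$ the conjuncts $O(a)$, $T_{\tau_0}(a)$ and
$$\Box_F\Big(B(a)\to\neg(O\sqsubseteq\bot)\wedge\bigvee_\tau(\top\sqsubseteq T_\tau)\Big),\tag{6}$$
$$\Box_F\bigwedge_\tau\Big(T_\tau(a)\to\bigcirc\big(\neg B(a)\ \mathcal U\ \big(O(a)\vee\bigvee_{(\tau,\sigma)\in H}T_\sigma(a)\big)\big)\Big).\tag{7}$$

In a model, (6) gives all elements a common tile $g(j)$ at time $jk$, for each $j\ge0$. It also provides an element in $O$ at that time. By (5), this element carries $g(j)$ to time $(j+W)k$ and enforces $V$. Since $j_a=0$, formula (7) enforces $H$ within rows.

Conversely, given $g$, take one element for each residue, with $j_a=0$. Let $T_\tau$ hold everywhere at the times $jk$ with $j\ge0$ and $g(j)=\tau$, and nowhere else. For those $j$ that also satisfy $j\equiv j_d$, let $D_\tau$ hold at $d$ on $(jk,(j+W)k]$. This is a model.

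For (c), take $k=W=2^n$, and let $B$ say that an $n$-bit clock is zero. Use pairwise disjoint $T_\tau$ with
$$T_\tau\sqsubseteq\bigcirc\Big(B\sqcup\bigsqcup_{(\tau,\sigma)\in H}T_\sigma\Big),\qquad T_\tau\sqsubseteq\bigcirc^k\bigsqcup_{(\tau,\sigma)\in V}T_\sigma,$$
and $\Psi=B(a)\wedge T_{\tau_0}(a)\wedge\Box_F\bigvee_\tau T_\tau(a)$. Here $g(j)$ is the tile of $a$ at time $j$. ∎

**The last column.** A satisfiable role-free formula has an infinite model, obtained by duplicating elements. Apply Lemma 8 and then Lemma 7 to the formulas of Lemma 9(b). This proves 2ExpSpace-hardness for L4 with core CIs.

For global inputs, apply Lemma 8 to the formulas of Lemma 9(c). Replace each global CI $C\sqsubseteq D$ by $\Box(C(a)\to D(a))$. This preserves satisfiability in both directions, because the first property in Lemma 8 holds element by element. Finally, move all Boolean and temporal operators out of the assertions. This proves ExpSpace-hardness for L4 without CIs.

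**The middle column.** For arbitrary inputs, Lemma 9(b) covers L1, and Lemmas 9(a) and 7 cover L2–L4. For global inputs, L1 and L2 are covered by Lemma 9(c), with the CIs turned into assertions as above. L4 is PSpace-hard because it contains LTL [13]. One entry remains.

### 5.4 The ExpTime lower bound

**Proposition 10.** *Satisfiability of global L3 inputs is ExpTime-hard:*

- *(a) with Horn CIs, role inclusions, durations at most 2 and no counting;*
- *(b) with no RBox and with counting used only for functionality.*

*Proof.* We reduce from the following problem. Given CNFs $\varphi_0(x,y)$ and $\varphi_1(x,y)$ over $x,y\in\{0,1\}^n$, is there a set $G\ni0^n$ such that, for every $x\in G$ and $i\in\{0,1\}$, some $y\in G$ satisfies $\varphi_i(x,y)$?

This problem is ExpTime-hard. Take an alternating polynomial-space machine [8] with binary branching that halts on all branches. At a universal configuration, $\varphi_i$ selects successor $i$. At an existential one, both formulas allow either successor. Accepting configurations loop, and rejecting ones have no successor. The auxiliary variables needed for CNF become extra bits of $y$ that are ignored in $x$.

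A solution $G$ unfolds into a labelled infinite binary tree. Its root $a$ has label $0^n$, and the labels $x$ of a node and $y$ of its $i$-th child satisfy $\varphi_i$. This tree is the domain of both models below.

(a) Take roles $R_i$ and 2-rigid roles $S_{ij}$, with $R_i\sqsubseteq S_{ij}$ for $i\in\{0,1\}$ and $1\le j\le n$. Write $\bigcirc_1=\bigcirc$ and $\bigcirc_0=\ominus$. Use the global CIs
$$N\sqsubseteq\exists R_i,\qquad\exists R_i^-\sqsubseteq N,\qquad\bigcirc_b\exists S_{ij}^-\sqsubseteq X_j^b\quad(b\in\{0,1\}).$$
For each clause of $\varphi_i$, add a CI $N\sqcap\dots\sqsubseteq\bot$ with one further conjunct per literal. The conjunct is $X_j^b$ if $x_j=b$ falsifies the literal, and $\bigcirc_b\exists S_{ij}$ if $y_j=b$ does. Assert $N(a)$ and all $X_j^0(a)$.

Given a model, let $G$ contain each $x$ for which some $d$ is in $N$ and in all $X_j^{x_j}$ at time 0. Such a $d$ has an $R_i$-successor $e$ at time 0. For each $j$, the $S_{ij}$-edge $(d,e)$ also holds at time $1$ or at time $-1$. Choose $y_j=1$ or $y_j=0$ accordingly. Then $e$ witnesses $y\in G$, and the clause CIs at $d$ give $\varphi_i(x,y)$.

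Conversely, on the tree let $N$, and the $R_i$-edges to $i$-th children, hold only at time 0. Let the $S_{ij}$-edge to an $i$-th child labelled $y$ hold on $\{0,1\}$ if $y_j=1$, and on $\{-1,0\}$ otherwise. Let the $X_j^b$ encode the labels at time 0 and hold everywhere at other times. This is a model.

(b) Let $R_0,R_1$ have duration $k=2^n$. For each $R\in\{R_0,R_1,R_0^-,R_1^-\}$, require ${\ge}2\,R\sqsubseteq\bot$. Use step CIs to define an $(n+1)$-bit number $c_R$. It is zero when $\exists R$ fails, and otherwise it is its previous value plus one, with overflow forbidden.

Every maximal $\exists R$-interval then has fewer than $2k$ points. Each edge lasts at least $k$ points and $R$ is functional, so such an interval is the lifetime of a single edge. The same holds at the other end of that edge. Hence, if $d$ is in $E_R:=\exists R\sqcap\bigcirc\neg\exists R$, then its $R$-successor $e$ is in $E_{R^-}$ and $c_{R^-}(e)=c_R(d)$.

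Let $X$ be a vector of $n$ concept names. Add the global CIs
$$N\sqsubseteq E_{R_i}\sqcap\varphi_i(X,\ c_{R_i}\bmod k),\qquad E_{R_i^-}\sqsubseteq N\sqcap(X=c_{R_i^-}\bmod k).$$
Assert that $a$ is in $N$ and has $X=0^n$. In a model, the $X$-values of the elements in $N$ at time 0 form a solution $G$. Conversely, on the tree let $N$ hold only at time 0, and let $X$ encode the labels. Let the $R_i$-edge to an $i$-th child labelled $y$ hold on $(-k-y,0]$, reading $y$ as a number. This is a model. ∎

In both parts $\mu\le2$. This completes the proof of the last two columns of Theorem 1.

## 6. Proof of Theorem 2

It is undecidable whether $(\Theta,H,V)$ tiles $\mathbb Z^2$ [7]. By compactness, this is equivalent to tiling $\mathbb N\times\mathbb Z$.

Use global step CIs to give each element exactly one tile at each time, with consecutive tiles related by $V$. It suffices to force every element to have an $F$-successor that is the same at all times and whose tile is always $H$-compatible with its own. A chain of such successors then tiles $\mathbb N\times\mathbb Z$.

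(a) Take 2-rigid roles $G_0,G_1,G_2\sqsubseteq F$ and roles $P_\sigma\sqsubseteq F$. Require globally
$${\ge}2\,F\sqsubseteq\bot,\qquad\top\sqsubseteq\bigsqcup_{i<3}(\exists G_i\sqcap\ominus\neg\exists G_i),$$
$$T_\tau\sqsubseteq\bigsqcup_{(\tau,\sigma)\in H}\exists P_\sigma,\qquad\exists P_\sigma^-\sqsubseteq T_\sigma.$$
At each time, every element starts some $G_i$-edge, and this edge persists to the next time. So its unique $F$-successor never changes. The last two CIs enforce $H$.

Conversely, a tiling of $\mathbb Z^2$ gives a model on the domain $\mathbb Z$, with $F$ the successor relation. Let $G_i$ equal $F$ at the times congruent to $i$ or $i+1$ modulo 3, and be empty otherwise. Let $P_\sigma$ consist of the $F$-edges whose target has tile $\sigma$.

(b) If role inclusions may occur in $\Phi$, the simulation of (3) applies verbatim to pairs, with an always-empty role in place of $\bot$. As in Lemma 7, we can therefore express
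$$F\sqsubseteq\bigcirc F\qquad\text{and}\qquad F\sqsubseteq\bigsqcup_{(\tau,\sigma)\in H}P_{\tau\sigma}.$$
Following the use of Boolean role inclusions in [11], add
$$\top\sqsubseteq\exists F,\qquad\exists P_{\tau\sigma}\sqsubseteq T_\tau,\qquad\exists P_{\tau\sigma}^-\sqsubseteq T_\sigma,$$
and also express $F\sqsubseteq\ominus F$. Then $F$ is rigid and enforces $H$. A tiling again gives a model on $\mathbb Z$, with each $F$-edge placed in the role $P_{\tau\sigma}$ given by the tiles at its ends.

In both cases, Lemma 7 converts the step CIs into an L4 formula with core CIs. ∎

## 7. A correction, and a remaining case

Lemma 1 of [14] replaces a $k$-rigid role $S$ by an unconstrained role whose domain and range are $k$-rigid. This does not preserve satisfiability. For 2-rigid $S$, the formula
$$\exists S(a)\wedge\ominus\neg\exists S(a)\wedge(\exists S^-\sqcap\bigcirc\exists S^-\sqsubseteq\bot)$$
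is unsatisfiable, because an edge leaving $a$ at time 0 must persist to time 1. Its translation is satisfiable: take the edge $(b,y)$ on $\{-1,0\}$, the edge $(a,y)$ on $\{0\}$, and the edge $(a,z)$ on $\{1,2\}$.

The first column of Theorem 1 is nevertheless correct. Its lower bounds were obtained in Section 5.3 without roles. Proposition 6 gives all its upper bounds except PSpace for global L3 inputs, which we now prove.

With no RBox and no counting, Lemma 3 still holds if we admit, for non-rigid $R$, only ports with $|\pi(R)|=\kappa(R)$. Indeed, let cut choose the leftmost such interval around $t$ in $\rho(R)$. All $R$-ports are then shifts of one another.

Suppose a profile lists an $R$-port $\sigma$ at $t$, and let $\pi$ be another $R$-port. Choose $t'$ with $t'+\pi=t+\sigma$. By (P2), $h_R(t')=1$, and replacing $L_R(t')$ by $\{\pi\}$ gives a profile with the same concept values. Hence again $\Pi^*=\Pi_\Gamma$, and the algorithm of Proposition 6(c) runs in polynomial space.

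Theorem 1 is a complete classification for Boolean CIs. We have not settled the global L3 entry of the middle column when CIs are restricted to core or Krom clauses over basic concepts prefixed by $\bigcirc$ and $\ominus$. That case is PSpace-hard and in ExpTime.

## References

1. R. Alur, T. Henzinger. Real-time logics: complexity and expressiveness. *Inf. Comput.* 104, 1993.
2. A. Artale, D. Calvanese, R. Kontchakov, M. Zakharyaschev. The DL-Lite family and relations. *JAIR* 36, 2009.
3. A. Artale, R. Kontchakov, C. Lutz, F. Wolter, M. Zakharyaschev. Temporalising tractable description logics. *TIME*, 2007.
4. A. Artale, R. Kontchakov, V. Ryzhikov, M. Zakharyaschev. A cookbook for temporal conceptual data modelling with description logics. *ACM TOCL* 15, 2014.
5. A. Artale, R. Kontchakov, A. Kovtunova, V. Ryzhikov, F. Wolter, M. Zakharyaschev. First-order rewritability and complexity of two-dimensional temporal ontology-mediated queries. *JAIR*, 2022. arXiv:2111.06806.
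6. F. Baader, S. Borgwardt, P. Koopmann, A. Ozaki, V. Thost. Metric temporal description logics with interval-rigid names. *FroCoS*, 2017; *ACM TOCL* 21(4), 2020.
7. R. Berger. The undecidability of the domino problem. *Mem. AMS* 66, 1966.
8. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *JACM* 28, 1981.
9. D. Gabbay, A. Kurucz, F. Wolter, M. Zakharyaschev. *Many-Dimensional Modal Logics*. Elsevier, 2003.
10. V. Gutiérrez-Basulto, J. C. Jung, A. Ozaki. On metric temporal description logics. *ECAI*, 2016.
11. R. Kontchakov, V. Ryzhikov, F. Wolter, M. Zakharyaschev. Boolean role inclusions in DL-Lite with and without time. *KR*, 2020.
12. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *TCS* 32, 1984.
13. A. P. Sistla, E. Clarke. The complexity of propositional linear temporal logics. *JACM* 32, 1985.
14. V. Thost. Metric temporal extensions of DL-Lite and interval-rigid names. arXiv:1808.02055, 2018.
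15. F. Wolter, M. Zakharyaschev. Temporalizing description logics. *Frontiers of Combining Systems 2*, 2000.
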